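# The interface of the Wick-ordered stochastic Allen–Cahn equation on exponentially large scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Allen–Cahn equation with Wick-ordered nonlinearity $u^{\diamond(2n+1)}$ and noise $\lambda a(hx)\mathfrak D^\sigma\dot W$. Xu and Zhou proved that the interface converges to a diffusion when $\sigma=\frac12$, $h=\sqrt\varepsilon$, $\lambda=\varepsilon^\gamma$ and $\gamma>\frac12$. We prove this, with a rate, for all $0\le\sigma<\frac12+\frac1{2n}$ and all lengths $1/h$ between $|\log\lambda|^{20}$ and $\exp(c\lambda^{-2})$. This covers every $\gamma>0$. It also reaches the exponential scale that Xu, Zhao and Zhou conjectured for white noise.

## 1. Introduction

Fix $n\ge1$ and $a\in C_c^\infty(-1,1)$. Put $q=2n+1$, $f(u)=u-u^q$ and $\mathfrak D=|\partial_x|/2\pi$. Let $m$ be the odd increasing solution of $m''+f(m)=0$ with $m(\pm\infty)=\pm1$, and let $m_\theta=m(\cdot-\theta)$. For a space-time white noise $\dot W$, consider on $\mathbb R$
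$$\partial_tu=\Delta u+u-u^{\diamond q}+b\,\mathfrak D^\sigma\dot W,\qquad b=b^\circ:=\lambda a(h\,\cdot),\qquad u(0)=m_{\xi_0/h}.\tag{1.1}$$

The solution is defined by mollification. Let $\Gamma_t$ be the heat kernel, $H_j(\cdot\,;c)$ the Hermite polynomial with variance $c$, and $\mu>0$. Let $u^\delta$ solve
$$\partial_tu^\delta=\Delta u^\delta+u^\delta-H_q(u^\delta;\mathfrak C^\delta)+e^{\delta^2\Delta}(b\,\mathfrak D^\sigma\dot W)\tag{1.2}$$
with the same initial condition, where
$$\mathfrak C^\delta(x)=\int_0^\infty e^{-2\mu t}\big\|\mathfrak D^\sigma\big(b\,\Gamma_{t+\delta^2}(x-\cdot)\big)\big\|_{L^2}^2\,dt .$$
Then $u=\lim_{\delta\to0}u^\delta$.

The function $\mathfrak C^\delta$ is the variance of the mollified stationary solution of the linear equation with mass $\mu$. So for $\sigma=\frac12$, $u$ is the solution of [XZ, §2.2], which depends continuously on the Wick powers. For $\sigma<\frac12$ we also allow $\mu=\infty$, meaning no renormalisation.

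### Previous results

In the following works $h=\sqrt\varepsilon$ and $\lambda=\varepsilon^\gamma$, so the length $1/h$ is a power of $1/\lambda$.

- For white noise ($\sigma=0$, $\mu=\infty$), Funaki [F] proved convergence of the interface to a diffusion for $\gamma>5$; see also [BDP]. All $\gamma>0$ were reached by Brassesco, Buttà, De Masi and Presutti [BBDP] using couplings, and by Xu, Zhao and Zhou [XZZ] using correctors.
- For $\sigma=\frac12$, Xu and Zhou [XZ, Theorem 1.1] proved convergence in law for $\gamma>\frac12$. They expect it for all $\gamma>0$, and remark that their argument extends slightly beyond $\sigma=\frac12$. I know of no stronger result in the singular regime.

Otto, Weber and Westdickenberg [OWW] showed that the white-noise invariant measure has a single interface on intervals of length up to $\exp(c\lambda^{-2})$. On this basis [XZZ, §1] conjecture that the dynamical picture also persists on that scale for small $c$.

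### The result

Write $\psi=m'$, $\mathfrak m=\|\psi\|_{L^2}^2$ and $\mathcal A=-\Delta-f'(m)$. Let $\Pi_t^x(y)$ be the kernel of $e^{-t\mathcal A}$. Define $\alpha_1=\|\mathfrak D^\sigma\psi\|_{L^2}/\mathfrak m$ and
$$\alpha_2=-\frac1{\mathfrak m}\int_0^\infty\!dt\int dx\,\psi(x)f''(m(x))\Big[\big\langle\mathfrak D^\sigma\Pi^x_t,\mathfrak D^\sigma(y\,\Pi^x_t)\big\rangle_{L^2(dy)}-x\,e^{-2\mu t}\|\mathfrak D^\sigma\Gamma_t\|_{L^2}^2\Big].$$
Put $\Lambda=\log\frac1{\lambda h}$. On the Hölder–Besov space $\mathcal C^{-\kappa}$ we use the norm $\sup_{0<\delta\le1}\delta^\kappa\|e^{\delta^2\Delta}\cdot\|_{L^\infty}$.

**Theorem.** *Let $0\le\sigma<\frac12+\frac1{2n}$. There is $c_*=c_*(n,\sigma,\mu,a)>0$ such that, for small $\lambda$ and*
$$\exp(-c_*\lambda^{-2})\le h\le|\log\lambda|^{-20},\tag{1.3}$$
*there are a continuous process $\xi^{\lambda,h}$ and a standard Brownian motion $B$ with the following properties. For $T>0$ and $\kappa>(\sigma-\frac12)_+$ there are $C,\lambda_0>0$ such that, for $\lambda\le\lambda_0$:*

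*(i) Let $\Lambda\le R\le2c_*\lambda^{-2}$. With probability at least $1-e^{-R}$, the limit $u=\lim u^\delta$ exists in $C([0,T(\lambda h)^{-2}];\mathcal C^{-\kappa})$ and*
$$\sup_{t\le T}\big\|u\big(t(\lambda h)^{-2}\big)-m_{\xi^{\lambda,h}_t/h}\big\|_{\mathcal C^{-\kappa}}\le C\lambda\sqrt R .$$
*If $\sigma<\frac12$, the same holds in $L^\infty$.*

*(ii) The solution of $d\xi=\alpha_1a(\xi)\,dB+\alpha_2a(\xi)a'(\xi)\,dt$ started at $\xi_0$ satisfies*
$$\mathbb E\sup_{t\le T}|\xi^{\lambda,h}_t-\xi_t|^2\le C(\lambda+h).$$

Three things are new.

1. Taking $\sigma=\frac12$, $h=\sqrt\varepsilon$, $\lambda=\varepsilon^\gamma$ and $R$ a large multiple of $\Lambda$ gives [XZ, Theorem 1.1] for every $\gamma>0$, with a pathwise rate.
2. The length may be as large as $\exp(c_*\lambda^{-2})$. This is new even for white noise.
3. The noise may be much rougher. For the cubic equation, every $\sigma\in[0,1)$ is allowed.

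Both upper limits appear to be the natural ones, although I do not prove that the result fails beyond them. On lengths $\exp(C\lambda^{-2})$ with large $C$, new interfaces are expected to nucleate. At $\sigma=\frac12+\frac1{2n}$, the analogue of the second mass counterterm of $\Phi^4_3$ diverges, so Wick ordering should no longer suffice.

### Method

The drift we must identify has size $\lambda^2h$, while individual terms have size $\lambda^2$. In the range (1.3), these terms must therefore cancel beyond all orders in $\lambda$.

For constant $b$, reflection symmetry makes the equilibrium drift exactly zero. We follow the interface in a frame with conditionally Gaussian increments, and show by a coupling that this equilibrium is approached exponentially fast (§6). Perturbation theory is applied only to the *difference* between $b^\circ$ and a constant over a short time, so every error carries a factor $h$ (§5).

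Coupling modulo translations is an idea of [BBDP], and the contraction argument follows [HMS]. The construction of solutions combines the decomposition of [DPD] with Young integration as in [GLT].

**Notation.** Write $\langle x\rangle=(1+x^2)^{1/2}$, $S_\theta e=e(\cdot+\theta)$ and $\mathcal Re=-e(-\,\cdot)$. The statement $U=O_p(A)$ means $\|U\|_{L^p(\Omega)}\le CA$. Constants do not depend on $p,\lambda,h,\delta,c_*$, and $\lambda$ is always small. In particular $\Lambda\le2c_*\lambda^{-2}$.

## 2. Linear estimates

The function $\psi$ is even, Schwartz and exponentially decaying, and $\mathcal A\psi=0$. Put
$$\ell(e)=-\langle e,\psi\rangle/\mathfrak m,\qquad Pe=-\ell(e)\psi,\qquad\tilde\Pi_t^x=\Pi_t^x-\psi(x)\psi/\mathfrak m .$$
We use the known bound $\|e^{-t\mathcal A}-P\|_{L^\infty\to L^\infty}\le Ce^{-ct}$ (see [XZ, Proposition 2.2]). For each fixed $N$ it implies
$$\int|\tilde\Pi_t^x(y)|\langle y\rangle^Ndy\le Ce^{-ct}\langle x\rangle^N.\tag{2.1}$$
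Indeed, apply it on $|y-x|\le4(1+t)$. On the complement use $0\le\Pi_t^x\le e^t\Gamma_t(x-\cdot)$ and $\psi(x)\psi(y)\le Ce^{-c|x-y|}$.

Define
$$\|b\|_*=\sup_x\langle x\rangle^{-2}(|b|+|b'|)(x),\qquad\|e\|_\sigma=\|\langle\cdot\rangle^2e\|_{H^\sigma},\qquad\beta=\tfrac14+\tfrac\sigma2<\tfrac34 .$$
Bounded Lipschitz functions are multipliers of $H^\sigma$, so
$$\|\mathfrak D^\sigma(be)\|_{L^2}\le C\|b\|_*\|e\|_\sigma,\qquad\|S_xe\|_\sigma\le C\langle x\rangle^2\|e\|_\sigma.\tag{2.2}$$
For bounded $t$, interpolation between $L^2$ and $H^1$ gives
$$\|\Gamma_t\|_\sigma\le Ct^{-\beta},\qquad\|\Gamma_t*e\|_\sigma\le Ct^{-\sigma/2}\|\langle\cdot\rangle^2e\|_{L^2}.\tag{2.3}$$
Duhamel's formula, and then $\tilde\Pi^x_t=\int\tilde\Pi^x_{t-1}(y)\Pi_1^y\,dy$ with (2.1), give
$$\|\Pi^x_t-\Gamma_t(x-\cdot)\|_\sigma\le C\langle x\rangle^2t^{1-\beta}\ \ (t\le1),\qquad\|\tilde\Pi_t^x\|_\sigma\le C\langle x\rangle^2e^{-ct}\ \ (t\ge1).\tag{2.4}$$

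Define the quadratic form
$$Q(b)=-\frac1{2\mathfrak m}\int_0^\infty\!dt\int dx\,\psi f''(m)(x)\Big[\|\mathfrak D^\sigma(b\,\Pi_t^x)\|_{L^2}^2-e^{-2\mu t}\|\mathfrak D^\sigma(b\,\Gamma_t(x-\cdot))\|_{L^2}^2\Big].$$

**Lemma 2.1.** *We have $|Q(b)|\le C\|b\|_*^2$, and $Q(b)=0$ for even $b$. Uniformly in $\theta$,*
$$Q(S_\theta b^\circ)=\lambda^2h\,\alpha_2\,(aa')(h\theta)+O(\lambda^2h^2).$$

*Proof.* Let $\|b\|_*\le1$. For $t\le1$, the inner integral is $O(t^{1-2\beta})$ by (2.2)–(2.4). If $\mu=\infty$ it is $O(t^{-2\beta})$, and then $2\beta<1$. For $t\ge1$ it is $O(e^{-ct})$, because $\int\psi^3f''(m)=0$. This proves the bound.

The second claim holds because $\psi f''(m)$ is odd. For the third, $S_\theta b^\circ$ differs from $y\mapsto\lambda a(h\theta)+\lambda ha'(h\theta)y$ by $O(\lambda h^2)$ in $\|\cdot\|_*$. Now expand $Q$; the cross term gives $\alpha_2$. ∎

## 3. A deterministic equation

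Fix exponents
$$(\sigma-\tfrac12)_+<s<\tfrac1{2n},\qquad\tfrac12<\alpha<\alpha'<1-ns .$$
A step length $\tau\ge3$ will be chosen in Lemma 3.2. For $w\in\{0,\dots,4\}$ let $|e|_w=\sup_x\langle x\rangle^{-4w}|e(x)|$. We use three Banach spaces. Each has the norm $\|\cdot\|=\|\cdot\|_{[0]}$ and also carries the weaker norms $\|\cdot\|_{[w]}$.

- *States* are functions $e\in C_b(\mathbb R)$, with $\|e\|_{[w]}=|e|_w+\sup_{t\le1}t^{-\alpha}|e^{t\Delta}e-e|_w$.
- *Paths* are elements of $C^\alpha([0,\tau];C_b)$, with the Hölder norm built on $|\cdot|_w$.
- *Drivers* are tuples $Z=(z_0,\dots,z_{2n})$ of paths starting at $0$. Let $|Z|(x)$ be the sum of the $\alpha$-Hölder seminorms of the $z_k(\cdot,x)$, and $\|Z\|_{[w]}=\sup_x\langle x\rangle^{-4w}|Z|(x)$.

On $\mathbb R$, all these norms mean the absolute value. Measurability refers to the $\sigma$-field generated by point evaluations. Call a smooth map $F$ *tame* if, uniformly on its domain,
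$$\|D^jF[e_1,\dots,e_j]\|_{[w_1+\dots+w_j]}\le C\prod_i\|e_i\|_{[w_i]}\qquad\Big(1\le j\le3,\ \sum w_i\le4\Big).$$
Compositions of tame maps are tame.

In §4 we reduce (1.1) to
$$dv=(\Delta v+f(v))\,dt+\sum_{k=0}^{2n}v^k\,dz_k.\tag{3.1}$$
This means $v=e^{t\Delta}v_0+\mathcal J\big(\int_0^\cdot f(v)\,dt+\sum_k\int_0^\cdot v^kdz_k\big)$. The integrals against $z_k$ are Young integrals, and
$$\mathcal JF(t)=e^{t\Delta}(F_t-F_0)+\int_0^t\Delta e^{(t-t')\Delta}(F_{t'}-F_t)\,dt'.$$
For $C^1$ paths, $\mathcal JF$ is the Duhamel integral of $\dot F$.

**Lemma 3.1.** *For $(v_0,Z)$ near $(m,0)$, equation (3.1) has a unique solution near $m$. The path $v$ and the state $\Phi(v_0,Z):=v(\tau)$ are tame functions of $(v_0,Z)$.*

*Proof.* In each norm $|\cdot|_w$ we have $\|\Delta^je^{t\Delta}\|\le Ct^{-j}$ for bounded $t$. If $\|F\|_{[w]}\le1$, it follows that $|\mathcal JF(t)|_w\le Ct^\alpha$ and
$$|(e^{\rho\Delta}-1)\mathcal JF(t)|_w\le C\Big(1\wedge\frac\rho t\Big)t^\alpha+C\int_0^t\Big(1\wedge\frac\rho{t'}\Big)t'^{\,\alpha-1}dt'\le C\rho^\alpha .$$
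Moreover $\mathcal JF(t+\rho)-\mathcal JF(t)=(e^{\rho\Delta}-1)\mathcal JF(t)+\mathcal J[F_{t+\cdot}](\rho)$. So, for every $w$, $\mathcal J$ is bounded on paths and $F\mapsto\mathcal JF(t)$ is bounded into states.

Since $2\alpha>1$ and $|ee'|_{w+w'}\le|e|_w|e'|_{w'}$, Young's estimate shows that the fixed-point map $\mathcal T(v;v_0,Z)$ is a polynomial which is tame on bounded sets.

At $(m;m,0)$, the operator $1-D_v\mathcal T$ is $e\mapsto e-\mathcal J\int f'(m)e\,dt$. This Volterra operator is boundedly invertible for $\sup_t|\cdot|_w$, hence on paths by the bound on $\mathcal J$. By tameness, the inverse stays bounded in all five norms near this point. Apply the implicit function theorem and differentiate $v=\mathcal T(v;v_0,Z)$ three times. ∎

The bound on $\mathcal J$, Duhamel's formula on a unit interval, and (2.1) also give
$$\|(e^{-t\mathcal A}-P)e\|_{[w]}\le Ce^{-ct}|e|_w\qquad(t\ge1),\tag{3.2}$$
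with constants independent of $\tau$.

Define the *centre* $\vartheta(v)$ of a state $v$ near $m$ by $\langle v,\psi(\cdot-\vartheta)\rangle=0$. We have $\langle m,\psi(\cdot-\theta)\rangle=\mathfrak m\theta+O(\theta^3)$. So the implicit function theorem shows that $\vartheta$ is tame and
$$\vartheta(m+e)=\ell(e)-\mathfrak m^{-2}\langle e,\psi\rangle\langle e,\psi'\rangle+O(\|e\|^3).\tag{3.3}$$

Let $\mathcal R$ act on drivers by $z_k\mapsto(-1)^{k+1}z_k(t,-x)$. By uniqueness, $\Phi$ commutes with $\mathcal R$ and with translations. Also $\vartheta(\mathcal Rv)=-\vartheta(v)$ and $\vartheta(S_\theta v)=\vartheta(v)-\theta$. We extend $\Phi$ and $\vartheta$ by translation to a uniform neighbourhood of $\{m_\theta\}$.

Put
$$\varphi_0=-\mathfrak D^\sigma\psi/\|\mathfrak D^\sigma\psi\|_{L^2},\qquad\varphi_1=\mathfrak D^\sigma\varphi_0/\alpha_1 .$$
Both are even and lie in $C_b^\infty$, and $\ell(\varphi_1)=1$. Let $\mathsf F(e)$ be the driver with $z_0(t)=(t\wedge1)e$ and all other components zero. For $G\in\mathbb R$ define
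$$\Psi(r,G,Z)=S_G\,\Phi\big(m+r,\ Z+(G-\ell(r))\mathsf F(\varphi_1)\big)-m,\qquad\mathcal N(v)=S_{\vartheta(v)}v-m .$$
Choose $C_\ell\ge1$ with $|\ell(e)|\le C_\ell|e|_4$, and let $\eta=1/(8C_\ell)$.

**Lemma 3.2.** *One can choose $\tau$ so that, in a neighbourhood of zero and for all $w$,*
$$\|\Psi(r,G,Z)-\Psi(r',G,Z')\|_{[w]}\le\eta\|r-r'\|_{[w]}+C\|Z-Z'\|_{[w]},\qquad\|\Psi(0,G,0)\|\le\eta|G|,\tag{3.4}$$
$$\|\mathcal N(\Phi(m+r,Z))\|_{[w]}\le\eta\|r\|_{[w]}+C\|Z\|_{[w]}.\tag{3.5}$$

*Proof.* The map $S_{-G}\Psi=\Phi(\cdots)-m_G$ is tame and vanishes at zero. Its derivative there, in the direction $(r,G)$, is
$$e^{-\tau\mathcal A}r+(G-\ell(r))\int_0^1e^{-(\tau-t)\mathcal A}\varphi_1\,dt+G\psi .$$
If the semigroup is replaced by $P$, this becomes $-\ell(r)\psi-(G-\ell(r))\psi+G\psi=0$. So by (3.2) the derivative has norm $O(e^{-c\tau})$.

Similarly, the tame map $\Phi-m_{\vartheta(\Phi)}$ has $r$-derivative $e^{-\tau\mathcal A}-P$ at zero. Choose $\tau$ so that both derivatives have norm at most $\eta/4$ for every $w$. By tameness their norms are at most $\eta/2$ nearby. Finally, a small translation changes each norm by a factor of at most $2$. ∎

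Fix this $\tau$. Then fix $d>0$ small, and finally $d'>0$ much smaller than $d$.

For $M\ge1$, consider $\mathbf Z=(y,Z_0,\dots,Z_M)$ with $\|y\|\le d$ and $\|Z_j\|\le d'$. Its norms are the sums of those of its entries. Set
$$v_0=m+y,\qquad v_{j+1}=\Phi(v_j,Z_j),\qquad g(\mathbf Z)=\vartheta(v_{M+1})-\vartheta(v_M).$$
By (3.5), $\|\mathcal N(v_j)\|=O(d)$ for all $j$, so $g$ is well defined.

**Lemma 3.3.** *If $w_i\ge1$ and $\sum w_i\le3$, then*
$$|D^kg(\mathbf Z)[e_1,\dots,e_k]|\le CM^C\exp\Big(CM^4\sum_j\|Z_j\|_{[1]}\Big)\prod_i\|e_i\|_{[w_i]}.$$

*Proof.* Let $\vartheta_j=\vartheta(v_j)$ and $x_j=\|\mathcal N(v_j)\|_{[1]}+\|S_{\vartheta_j}Z_j\|_{[1]}$. Then $|\vartheta_{j+1}-\vartheta_j|\le Cx_j\le1$. By (3.5),
$$\sum_jx_j\le C+CM^4\sum_j\|Z_j\|_{[1]} .$$

Fix $w\in\{1,2,3\}$ and use the equivalent norm $\mathsf N(e)=|\ell(e)|+\|(1-P)e\|_{[w]}$. We claim that
$$\mathsf N\big(S_{\vartheta_{j+1}}D_v\Phi(v_j,Z_j)e\big)\le(1+Cx_j)\,\mathsf N(S_{\vartheta_j}e).$$
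Translate so that $\vartheta_j=0$, and write $D_v\Phi=e^{-\tau\mathcal A}+\mathcal E$. Tameness gives
$$\|\mathcal Ee\|_{[w]}\le Cd\|e\|_{[w]},\qquad|\ell(\mathcal Ee)|\le Cx_j\|e\|_{[w]},\qquad\|\mathcal E\psi\|_{[w]}\le Cx_j .$$
Also $\ell\circ e^{-\tau\mathcal A}=\ell$ and $\|e^{-\tau\mathcal A}-P\|\le\eta$. Splitting $e=Pe+(1-P)e$, we get $\mathsf N(D_v\Phi\,e)\le(1+Cx_j)\mathsf N(e)$. The claim follows since $\mathsf N(S_\theta e)\le(1+C|\theta|)\mathsf N(e)$ for $|\theta|\le1$.

Hence any product of consecutive Jacobians $D_v\Phi$ has norm at most $CM^Ce^{C\sum x_j}$. The factor $M^C$ pays for recentring the weight. By the chain rule, $D^kg$ is a sum of at most $CM^C$ terms. Each contains a bounded number of such products and a bounded number of other derivatives of $\Phi$ and $\vartheta$. ∎

## 4. The random drivers

Let $\chi$ be smooth and even, with values in $[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. Put $K_t(x)=1_{t>0}\chi(t)\chi(x)\Gamma_t(x)$. Then $(\partial_t-\Delta)K=\delta_0+\tilde K$, where $\tilde K$ is smooth and supported in $[0,1]\times[-1,1]$.

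For $\delta>0$ and any $b$ with $\|b\|_*<\infty$, define by space-time convolution
$$\Xi=1_{t>0}\,e^{\delta^2\Delta}(b\,\mathfrak D^\sigma\dot W),\qquad X=K*\Xi,\qquad X_j=1_{t>0}H_j(X;\mathfrak C^\delta),\qquad Y=-K*X_q .$$
We write the superscript $\delta$ only when needed. By the binomial formula for $H_q$, $u^\delta$ solves (1.2) exactly when $v=u^\delta-X-Y$ solves (3.1) with
$$\dot z_k=1_{k=0}\big(X+Y-\tilde K*\Xi+\tilde K*X_q\big)-\sum_{\substack{i+j=q-k\\ j\le2n}}\frac{q!}{i!\,j!\,k!}\,X_jY^i.\tag{4.1}$$

A *step* is an interval $[k\tau,(k+1)\tau]$. When discussing one step, we put the time origin at its left end and call its driver $Z[b]$. This driver has three structural properties.

- It depends only on the noise in the time window $[-2,\tau]$, in the same way for every step except the first.
- It is covariant under translations. For constant $b$ it is covariant under $W\mapsto\mathcal RW$.
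- It is a finite sum $\sum_{l\ge1}Z^{(l)}[b]$. Here $Z^{(l)}$ is a homogeneous polynomial of degree $l$ in $b$, and a polynomial of degree at most $l$ in the noise.

On a step, put
$$\zeta=\int_0^1\langle\varphi_0,dW\rangle,\qquad\dot W^\perp=\dot W-\zeta\,1_{[0,1]}(t)\varphi_0 .$$
Then $\zeta$ is standard normal and independent of $W^\perp$. Let $Z^\perp[b]$ be the driver built from $W^\perp$, with the same $\mathfrak C^\delta$.

**Lemma 4.1.** *Let $\|b\|_*\le1$ and $p\ge2$. Almost surely, $Z^{(l)}$ extends to a continuous $C^\alpha[0,\tau]$-valued function of $(\delta,x)\in[0,1]\times[-1,1]$, and*
$$\sup_{\delta,x}|Z^{(l)}|(x)=O_p(p^{l/2}).$$
*The same holds for $Z^\perp$, also if $\varphi_0$ is replaced by any translate. Likewise $Y^\delta$ and $\delta^\kappa X^\delta$ are continuous in $(\delta,t,x)$, with suprema $O_p(p^{q/2})$ and $O_p(\sqrt p)$. If $\sigma<\frac12$, one may take $\kappa=0$.*

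*Proof.* It suffices to treat the first two steps, so all times lie in $[0,2\tau]$.

**Covariances.** Let $\Sigma=\mathbb E X^\delta(t,x)X^{\delta'}(t',x')$ and $\Sigma_0=\mathbb EX^\delta(t,x)^2-\mathfrak C^\delta(x)$. We claim that, for $|x|,|x'|\le3$,
$$|\Sigma|\le C|t-t'|^{-s},\qquad\int_{-3}^3\Sigma^2\,dx\le C|t-t'|^{-s},\qquad|\Sigma_0|\le Ct^{-s}.\tag{4.2}$$
The kernel $K_t$ satisfies (2.3), and $e^{\delta^2\Delta}$ is uniformly bounded for $\|\cdot\|_\sigma$. By (2.2) and Cauchy–Schwarz,
$$|\Sigma|\le C\int_0^{t\wedge t'}(t-\rho)^{-\beta}(t'-\rho)^{-\beta}d\rho .$$
This gives the first bound, since $2\beta-1<s$.

Testing in $x$ against an $L^2$ function replaces the first exponent $\beta$ by $\sigma/2$. This gives the second bound, since $\sigma/2+\beta-1=\sigma-\frac34<s/2$.

For the third, compare the time integrals defining the two variances. We have $\|e^{-\mu\rho}\Gamma_\rho-K_\rho\|_\sigma\le C\rho^{1-\beta}$, so times $\rho\le t$ contribute $O(1)$. Times $\rho>t$ contribute $O(t^{-s})$. If $\mu=\infty$, then $\Sigma_0$ is bounded because $2\beta<1$.

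The mollification is a Gaussian average of translations of size $\delta$. Differentiating one of the above kernels in space, at time $\rho$, costs a factor $\rho^{-1/2}$. Since $2\beta-1<s$ strictly, there is therefore $\iota>0$ with the following property: if $(\delta,x)$ changes by $\upsilon$, the increments of $\Sigma$ and $\Sigma_0$ satisfy the first and third bounds with an extra factor $\upsilon^\iota$.

Passing to $W^\perp$ changes the covariance by a bounded Hölder function of rank one, so all these bounds persist.

**Diagrams.** We show that, for $j\le2n$, $i\le q$ and any time interval $I$,
$$\mathbb E\Big(\int_IX_jY^i(t,x)\,dt\Big)^2\le C|I|^{2\alpha'}.\tag{4.3}$$
Wick's formula writes the left side as a finite sum over multigraphs. There are two outer vertices of degree $j$, at times $t_1,t_2\in I$. There are $2i$ inner vertices of degree $q$, each integrated against $K$. An edge contributes $\Sigma$ and a loop contributes $\Sigma_0$.

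Suppose two inner vertices are joined by $q$ edges. They then form a connected component, and (4.2) gives $\int|\Sigma|^qdx\le C|t-t'|^{-2ns}$. We have $2ns<1$, $\|K_t\|_{L^1}\le1$ and $\|K_t\|_{L^\infty}\le Ct^{-1/2}$. So such a component integrates to $O(1)$, uniformly in $t_1,t_2$. Remove all these components.

In the remaining graph, use the first and third bounds of (4.2) and integrate out the space variables. Next apply the rearrangement inequality of [BLL]. It says that the integral of a product of nonnegative functions of linear forms does not decrease when each function is replaced by its symmetric decreasing rearrangement. The rearrangement of $1_I$ is at most $|I|^{\alpha'}|t|^{-\alpha'}$. We obtain the bound
$$C|I|^{2\alpha'}\int_{|t_v|\le\tau}|t_1t_2|^{-\alpha'}\prod_{\text{edges }vv'}|t_v-t_{v'}|^{-s}\prod_{\text{loops at }v}|t_v|^{-s}\prod_v dt_v .$$

We use the usual power-counting criterion. With $t_0=0$ and $a_{vv'}\ge0$, the function $\prod|t_v-t_{v'}|^{-a_{vv'}}$ is locally integrable if the exponents inside each vertex set $V$ with $|V|\ge2$ sum to less than $|V|-1$. To prove this, use as coordinates the edges of the minimal spanning tree, with lengths $l_1\le l_2\le\cdots$. The integrand is at most $\prod l_k^{-a_k}$ with $a_1+\dots+a_k<k$ for each $k$, so the $l_k$ can be integrated in order.

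We check the criterion.

- Suppose $0\in V$. Each outer vertex accounts for at most $ns+\alpha'<1$, and each inner vertex for at most $qs/2<1$.
- Suppose $0\notin V$. The number of edges inside $V$ is at most $2n$ if $|V|=2$, at most $3n+1$ if $|V|=3$, and at most $q|V|/2$ if $|V|\ge4$. In each case it is at most $2n(|V|-1)$, and $2ns<1$.

This proves (4.3). The term $\tilde K*X_q$ is treated like $Y$, and $\tilde K*\Xi$ is a smooth Gaussian field.

**Continuity.** For an increment in $(\delta,x)$, measure the inner positions relative to $x$ and telescope each product of edges and loops. This gives (4.3) with an extra factor $\upsilon^\iota$. Since $q\ge3$, a removed component still has two other edges for the $L^2$ bound. Hypercontractivity and Kolmogorov's criterion, first in $t$ and then in $(\delta,x)$, prove the claim for the drivers.

The same diagrams bound $Y$ and its increments in $(\delta,x)$. For a time increment $\rho$, replace $K$ by $k=K_{\cdot+\rho}-K$. This kernel satisfies $\int\|k_t\|_{L^\infty}dt\le C\sqrt\rho$ and $\|k_t\|_{L^1}\le2$. The fully paired graph is then $O(\sqrt\rho)$. The other time integrands lie in $L^{1+\iota}$ for small $\iota$, so Hölder's inequality gives a positive power of $\rho$.

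Finally, $\mathbb E(X^\delta)^2\le C\int_0^1(\rho+\delta^2)^{-2\beta}d\rho\le C\delta^{-2\kappa'}$ for some $\kappa'<\kappa$. In $L^2(\Omega)$, the field $X^\delta$ is $\frac12$-Hölder in $(\delta,t,x)$ with constant $C\delta^{-C}$. By interpolation, $\delta^\kappa X^\delta$ is uniformly Hölder in $L^2(\Omega)$. If $\sigma<\frac12$, then $X^\delta-X^0=O_2(\delta^\iota)$, and the same holds for $X^\delta$ itself. Apply Kolmogorov's criterion again. ∎

From now on $\delta=0$ unless stated otherwise, and all coefficients satisfy $\|b\|_{C^1}\le C\lambda$. Call $b$ *admissible* if it is also supported in an interval of length $2(\lambda h)^{-10}$. Define
$$Z^\sharp[b]=Z^\perp[b]+\alpha_1\zeta\,\mathsf F\big((b-b(0))\varphi_1\big),\qquad\hat Z(t,x)=\Big(1\wedge\frac{d'}{|Z|(x)}\Big)Z(t,x).$$
The truncation $Z\mapsto\hat Z$ is $2$-Lipschitz in every norm and commutes with the symmetries. We have $\|\hat Z\|\le d'$ even for constant $b$.

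**Corollary 4.2.** *The following bounds hold for both $Z$ and $Z^\sharp$. If $\|b\|_*,\|\tilde b\|_*\le A$ and $1\le w\le\min(l,3)$, then*
$$\|Z^{(l)}[b]-Z^{(l)}[\tilde b]\|_{[w]}=O_8\big(A^{w-1}\|b-\tilde b\|_*\big),\qquad\|\hat Z[b]\|_{[1]}=O_p(A\sqrt p).\tag{4.4}$$
*If $b$ is admissible and $\Lambda\le p\le\lambda^{-2}$, then*
$$\|Z[b]\|+\sup_{t\le\tau}\big(\|X(t)\|_{\mathcal C^{-\kappa}}+\|Y(t)\|_{L^\infty}\big)=O_p(\lambda\sqrt p).\tag{4.5}$$
*In that case the mollified objects converge in these norms, almost surely and in every $L^p(\Omega)$. For $\sigma<\frac12$ one may replace $\mathcal C^{-\kappa}$ by $L^\infty$.*

*Proof.* Apply Lemma 4.1 around each $j\in\mathbb Z$, using homogeneity and $\|S_jb\|_*\le C\min(\lambda,\langle j\rangle^2\|b\|_*)$.

By polarisation, the difference in (4.4) is $O_8(\langle j\rangle^{2w}A^{w-1}\|b-\tilde b\|_*)$ near $j$. This is summable against $\langle j\rangle^{-4w}$. For the second bound use $|\hat Z|\le\sum_l|Z^{(l)}|^{1/l}$.

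For admissible $b$ we have $\sum_j\|S_jb\|_*^{lp}\le Ce^{10\Lambda}(C\lambda)^{lp}$. Summing $p$-th moments gives (4.5); the extra term in $Z^\sharp$ has norm at most $C\lambda|\zeta|$. Convergence follows by dominated convergence. For $X^\delta=e^{\delta^2\Delta}X$ it follows from the bound with a smaller $\kappa$. ∎

For admissible $b$, call a step *good* if
$$\|Z[b]\|\le d',\qquad\|Z^\sharp[b]\|\le d',\qquad\alpha_1|b(0)\zeta|\le d/2 .$$
Take $p=101\Lambda$ in (4.5). If $c_*$ is small, Markov's inequality gives
$$\mathbb P(\text{the step is not good})\le(\lambda h)^{100}.\tag{4.6}$$

On a good step, for all $\|r\|\le d$,
$$\Phi(m+r,Z[b])=\Phi\big(m+r,\ Z^\sharp[b]+\alpha_1b(0)\zeta\,\mathsf F(\varphi_1)\big).\tag{4.7}$$
Indeed, the second driver is $Z^\perp[b]+\zeta\mathsf F(b\,\mathfrak D^\sigma\varphi_0)$. The fields $X,Y$ built from $W$ and from $W^\perp$ agree at times $0$ and $\tau$. So the mollified versions of both sides equal $(u^\delta-X-Y)(\tau)$, where $u^\delta$ solves (1.2) from $m+r+X(0)+Y(0)$. Now let $\delta\to0$.

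## 5. Changing the coefficient for a short time

Let $\lambda h\le A\le C\lambda$, $L=|\log A|$ and $M=\lceil L^3\rceil$. Consider $M+1$ consecutive steps, not including the first step, and put the time origin at their start. Let $y$ be a random state with $\|y\|\le d$, independent of the noise after time $0$. Write
$$g(y,b)=g(y,\hat Z_0[b],\dots,\hat Z_M[b]).$$

**Proposition 5.1.** *Let $b,\tilde b$ be admissible with $\|b\|_*,\|\tilde b\|_*\le CA$. Then*
$$\begin{aligned}&\big|\mathbb Eg(y,b)-\mathbb Eg(y,\tilde b)-\tau Q(b)+\tau Q(\tilde b)\big|\\&\qquad\le CL^C\Big(A^2+\big(\mathbb E\|y\|_{[1]}^8\big)^{1/4}\Big)\|b-\tilde b\|_*+C(\lambda h)^{10}.\end{aligned}$$

*Proof.* **Reduction to second order.** Write $g(\mathbf Z)=g_1(\mathbf Z)+g_2(\mathbf Z,\mathbf Z)+g_3(\mathbf Z)$, where $g_3$ is the Taylor remainder at $0$. Let $\mathbf Z,\tilde{\mathbf Z}$ be the two inputs. By Lemma 3.3,
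$$|g_3(\mathbf Z)-g_3(\tilde{\mathbf Z})|\le CM^Ce^{\Theta}\big(\|\mathbf Z\|_{[1]}+\|\tilde{\mathbf Z}\|_{[1]}\big)^2\|\mathbf Z-\tilde{\mathbf Z}\|_{[1]},$$
where $\Theta=O_p(M^5A\sqrt p)$ for all $p$, by (4.4). Since $M^5A\le1$, we have $e^\Theta=O_2(1)$. By Hölder's inequality and (4.4), this term is within the stated error.

In $g_1$ and $g_2$ we remove the truncation, at a cost $O((\lambda h)^{10})$ by (4.6). Decompose $\mathbf Z=\sum_l\mathbf Z^{(l)}$ by degree, counting $y$ as degree one. Then
$$g_1(\mathbf Z)+g_2(\mathbf Z,\mathbf Z)=g_1(\mathbf Z^{(1)})+\mathsf q(y,b)+g_1(\mathbf Z^{(\ge3)})+g_2(\mathbf Z^{(\ge2)},\mathbf Z+\mathbf Z^{(1)}),$$
where $\mathsf q(y,b)=g_1(\mathbf Z^{(2)})+g_2(\mathbf Z^{(1)},\mathbf Z^{(1)})$.

The mean of the first term does not depend on $b$. By Lemma 3.3 and (4.4), the last two terms change by at most the stated error when $b$ is replaced by $\tilde b$. It remains to prove, for compactly supported $b$ and bounded $y$, that
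$$|\mathbb E\,\mathsf q(y,b)-\tau Q(b)|\le Ce^{-cM}\big(\mathbb E\|y\|_{[1]}^2+\|b\|_*^2\big).\tag{5.1}$$
Indeed, $\mathbb E\,\mathsf q-\tau Q$ is a quadratic form in $(y,b)$. By polarisation, its values at $(y,b)$ and $(y,\tilde b)$ then differ by at most $Ce^{-cM}\|b-\tilde b\|_*$, and $e^{-cM}\le A^2$.

**Proof of (5.1).** Normalise the bracket on the right to $1$, and first take $\delta>0$. The quantity $\mathsf q$ is the coefficient of $\epsilon^2$ when $(y,b)$ is replaced by $(\epsilon y,\epsilon b)$. Expand $u^\delta=m+\epsilon u_1+\epsilon^2u_2+\cdots$ in (1.2). This gives
$$\partial_tu_1=-\mathcal Au_1+\Xi,\quad u_1(0)=y+X(0),\qquad\partial_tu_2=-\mathcal Au_2+\tfrac12f''(m)(u_1^2-\mathfrak C^\delta).\tag{5.2}$$
Since $Y=O(\epsilon^3)$, we have $v=m+\epsilon(u_1-X)+\epsilon^2u_2+\cdots$. By (3.3) and $\mathcal A\psi=0$,
$$\begin{aligned}\mathsf q={}&-\frac1{2\mathfrak m}\int_{M\tau}^{(M+1)\tau}\langle\psi f''(m),u_1^2-\mathfrak C^\delta\rangle\,dt\\&-\frac1{\mathfrak m^2}\Big[\langle u_1-X,\psi\rangle\langle u_1-X,\psi'\rangle\Big]_{M\tau}^{(M+1)\tau}.\end{aligned}$$

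Split $u_1$ into $e^{-t\mathcal A}u_1(0)$ and the stochastic convolution. For $t\ge1$, the convolution and $X(t)$ are centred and independent of $u_1(0)$. So there are no cross terms in the mean.

By (2.1), (2.2) and (2.4),
$$e^{-t\mathcal A}u_1(0)(x)=-\ell(u_1(0))\psi(x)+O_2(e^{-ct}\langle x\rangle^4).$$
Since $\int\psi^3f''(m)=0=\langle\psi,\psi'\rangle$, this part contributes $O(e^{-cM})$ to both lines.

By Itô's isometry and the proof of Lemma 2.1, the convolution and $\mathfrak C^\delta$ contribute $\tau Q^\delta(b)+O(e^{-cM})$ to the first line. Here $Q^\delta$ is $Q$ with $e^{\delta^2\Delta}$ applied to both kernels. By dominated convergence, $Q^\delta(b)\to Q(b)$.

Since $K_t=0$ for $t\ge1$, the remaining contribution to the second line is
$$-\frac1{\mathfrak m^2}\int_{M\tau}^{(M+1)\tau}\big\langle\mathfrak D^\sigma(b\,e^{\delta^2\Delta}\psi),\ \mathfrak D^\sigma(b\,e^{\delta^2\Delta}e^{-t\mathcal A}\psi')\big\rangle\,dt .$$
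This is $O(e^{-cM})$ by (2.4), because $P\psi'=0$. Let $\delta\to0$, using Corollary 4.2. ∎

## 6. The moving frame

Let $(\mathcal F_t)$ be the filtration of the noise. Put $\mathcal G_k=\mathcal F_{k\tau-2}$, with $\mathcal G_0$ trivial. Let $[\,\cdot\,]_d$ be the projection of $\mathbb R$ onto $[-d,d]$.

Given $\mathcal G_k$-measurable coefficients $b_k$, define a *chain* by $\theta_0=\xi_0/h$, $r_0=0$ and
$$G_k=\big[\ell(r_k)+\alpha_1b_k(0)\zeta_k\big]_d,\qquad\theta_{k+1}=\theta_k+G_k,\qquad r_{k+1}=\Psi\big(r_k,G_k,\hat Z_k^\sharp[b_k]\big).$$
Here $\zeta_k$ and the drivers of step $k$ are built from the shifted noise $S_{\theta_k}W$. The *true chain* is the one with $b_k=S_{\theta_k}b^\circ$.

The position $\theta_{k+1}$ is known at time $k\tau+1\le(k+1)\tau-2$. So $\theta_k$ is $\mathcal G_k$-measurable. Given $\mathcal G_k$, the shifted noise is therefore white on the whole window of step $k$, and §4 applies conditionally.

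By (3.4) and induction, $\|r_k\|\le3\eta d$, so $|\ell(r_k)|\le d/2$. Since $|G_k|\le C_\ell\|r_k\|_{[w]}+\alpha_1|b_k(0)\zeta_k|$, we also have
$$\|r_{k+1}\|_{[w]}\le\tfrac14\|r_k\|_{[w]}+C|b_k(0)\zeta_k|+C\|\hat Z_k^\sharp\|_{[w]}.\tag{6.1}$$

Define the increment of the centre by
$$I_k=G_k+\vartheta(m+r_{k+1})-\vartheta(m+r_k).$$
On a good step neither truncation acts, and (4.7) gives
$$m+r_{k+1}=S_{G_k}\Phi(m+r_k,Z_k[b_k]),\qquad I_k=\vartheta\big(\Phi(m+r_k,Z_k[b_k])\big)-\vartheta(m+r_k).\tag{6.2}$$

For the true chain, put
$$V_k=-\frac1{\mathfrak m}\int_{k\tau}^{(k+1)\tau}\big\langle\mathfrak D^\sigma\big(b^\circ\psi(\cdot-\theta_k)\big),dW\big\rangle,\qquad U_k=\ell\big(S_{\theta_k}X(k\tau)\big),$$
and define $E_k$ by
$$I_k=V_k+U_k-U_{k+1}+E_k.\tag{6.3}$$
The $V_k$ are martingale differences for $(\mathcal F_{k\tau})$. Given $\mathcal G_k$, both $V_k$ and $U_k$ are centred Gaussian with standard deviation $O(\|b_k\|_*)$.

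**Lemma 6.1.** *Condition the true chain on $\mathcal G_{k_0}$. Let $\lambda h\le A\le C\lambda$, and suppose $\|b_j\|_*\le CA$ for $k_0\le j\le k$. If $k_0=0$ or $k-k_0\ge|\log A|$, then*
$$\|r_k\|_{[1]}+|G_k|+|I_k|=O_8(A),\qquad E_k=O_2(A^2).$$

*Proof.* The first bound follows from (6.1) and (4.4).

On a good step, expand the formula for $I_k$ in (6.2). The term linear in $r_k$ vanishes, since $\ell\circ e^{-\tau\mathcal A}=\ell$. By (5.2) with $y=0$, the term linear in $Z_k^{(1)}$ is
$$\ell\big((u_1-X)(\tau)\big)=V_k+U_k-\ell\big(S_{\theta_k}X((k+1)\tau)\big).$$
By tameness, the rest is bounded by
$$C\big(\|r_k\|_{[1]}^2+\|Z_k\|_{[1]}^2+\|Z_k^{(\ge2)}\|_{[2]}\big)=O_2(A^2).$$
Given $\mathcal G_{k+1}$, the difference $U_{k+1}-\ell(S_{\theta_k}X((k+1)\tau))$ is centred Gaussian with standard deviation $O(A|G_k|)$. So it is $O_2(A^2)$ too. By (4.6), the event that the step is not good contributes $O_2((\lambda h)^{10})$. ∎

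The next lemma gives the cancellation beyond all orders in $\lambda$.

**Lemma 6.2.** *Consider any chain, conditioned on $\mathcal G_{k_1}$ with $k_1\ge1$. Let $\bar b\ne0$ be a constant, $A=|\bar b|\le C\lambda$ and $L=|\log A|$. For $k\ge k_1$,*
$$|\mathbb EI_k|\le Ce^{-c(k-k_1)/L}+\frac CA\sum_{j=k_1}^{k}e^{-c(k-j)/L}\,\mathbb E\|b_j-\bar b\|_*+C(\lambda h)^{10}.$$

*Proof.* **A Markov chain.** For step $j$, in its own frame, let $\varpi_j$ be the noise on $[-2,0]$ and let $\omega_j$ be $W^\perp$ on $[0,\tau]$. Put $\mathsf x_j=(r_j,\varpi_j)$. The variables $\zeta_j$ and $\omega_j$ are independent of each other and of the past. The new memory $\varpi_{j+1}$ is a function of $(G_j,\omega_j)$.

For the constant coefficient $\bar b$, the driver $\hat Z^\sharp_j[\bar b]$ depends only on $(\varpi_j,\omega_j)$. We set it to $0$ where its defining limit does not exist. With this coefficient, $\mathsf x_j$ is a Markov chain on $\{\|r\|\le3\eta d\}$. Call its transition operator $\mathsf P$. For a large constant $C_1$, use the metric
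$$\varrho(\mathsf x,\mathsf x')=1\wedge\Big(\frac{C_1}A\|r-r'\|_{[1]}+1_{\varpi\ne\varpi'}\Big).$$

A *matching step* for two copies is defined as follows. Give them the same $\omega$. Independently of $\omega$, couple maximally the normal variables $\ell(r)+\alpha_1\bar b\zeta$ and $\ell(r')+\alpha_1\bar b\zeta'$. The step *succeeds* if these agree. In that case $G=G'$, the new memories agree, and (3.4) applies.

**Nearby points.** Suppose $\varrho(\mathsf x,\mathsf x')<1$. A matching step fails with probability at most $C\|r-r'\|_{[1]}/A$, which is at most $\varrho/4$ if $C_1$ is large. The two drivers coincide, so on success (3.4) reduces $\varrho$ by a factor of at least $4$. The expected distance is therefore at most $\varrho/2$.

**Arbitrary points.** Run two copies independently for $\lceil L\rceil+1$ steps. After the first step, each driver has its reference law. By (6.1) and (4.4), both states then satisfy $\mathbb E\|r\|_{[1]}\le CA$, and so do the drivers of the following matching step.

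So, with probability at least $\frac12$, these two states and two drivers are all $O(A)$ in $\|\cdot\|_{[1]}$. This event does not involve the current $\zeta,\zeta'$. Two normal laws with standard deviation $\alpha_1A$ and means $O(A)$ apart have overlap bounded below. Hence the step succeeds with probability at least $c$.

After that success, the memories agree and $\|r-r'\|_{[1]}\le CA$. Each further matching step succeeds with probability at least $c$, and then reduces $\|r-r'\|_{[1]}$ by a factor of at least $4$. After a bounded number of steps, $\varrho\le\frac12$ with probability bounded below.

**Mixing.** The two cases show that $\mathsf P$ does not increase $\varrho$-Lipschitz constants, and that some power $\mathsf P^{j_0}$ with $j_0\le CL$ contracts them by a factor $1-c$. Let $F(\mathsf x)$ be $\ell(r)$ or $\vartheta(m+r)$. Then
$$\operatorname{Lip}_\varrho(\mathsf P^jF)\le Ce^{-cj/L}.$$
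If the Markov chain starts from $r=0$ with white memory, its law is invariant under $\mathcal R$. Since $F$ is odd under $\mathcal R$, the function $\mathsf P^jF$ has mean zero under this initial law. As $\varrho\le1$, it follows that
$$\sup|\mathsf P^jF|\le Ce^{-cj/L}.$$

**Comparison.** Compare step $j$ of the given chain with one step of $\mathsf P$ from the same state. Use the same $\omega_j$, and couple the two normal variables maximally. They have the same mean, so the coupling fails with probability at most $C|b_j(0)-\bar b|/A$.

On success, the new memories agree and the new $r$'s differ in $\|\cdot\|_{[1]}$ by at most $C\|Z_j^\sharp[b_j]-Z_j^\sharp[\bar b]\|_{[1]}$. By (4.4), the expected $\varrho$-distance is at most $C\,\mathbb E\|b_j-\bar b\|_*/A$. Insert these bounds into
$$\mathbb EF(\mathsf x_k)=\mathbb E\,\mathsf P^{k-k_1}F(\mathsf x_{k_1})+\sum_{j=k_1}^{k-1}\mathbb E\big[\mathsf P^{k-j-1}F(\mathsf x_{j+1})-\mathsf P^{k-j}F(\mathsf x_j)\big],$$
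and do the same at time $k+1$.

Finally, $\mathbb EG_k=\mathbb E\ell(r_k)+O((\lambda h)^{10})$, because the projection acts only if $\alpha_1|b_k(0)\zeta_k|>d/2$. The lemma follows from the definition of $I_k$. ∎

## 7. The drift

From now on we work with the true chain. Let $M_2=\lceil2\Lambda^4\rceil$. By (1.3),
$$hM_2\le Ch^{4/5},\qquad M_2\le C\lambda^{-8}.\tag{7.1}$$

**Proposition 7.1.** *For every $k_0\ge0$, almost surely,*
$$\big|\mathbb E[I_{k_0+M_2}\mid\mathcal G_{k_0}]-\tau\lambda^2h\,\alpha_2\,(aa')(h\theta_{k_0})\big|\le C\lambda^2h\,(\sqrt\lambda+\sqrt h).$$

*Proof.* Condition on $\mathcal G_{k_0}$. Put
$$k=k_0+M_2,\qquad A=|b^\circ(\theta_{k_0})|+\lambda h^{3/4},\qquad L=|\log A|\le\Lambda .$$
Since $|G_j|\le1$, (7.1) gives $\|b_j-b^\circ(\theta_{k_0})\|_*\le C\lambda h^{4/5}$ for $k_0\le j\le k+1$. In particular $\|b_j\|_*\le CA$.

Suppose first that $|b^\circ(\theta_{k_0})|\le\lambda h^{3/4}$. Lemma 6.1 gives $|\mathbb EI_k|=|\mathbb EE_k|\le C\lambda^2h^{3/2}$. The claimed drift is $O(\lambda^2h^{7/4})$, so we are done.

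Otherwise $|b^\circ(\theta_j)|$ is comparable to $A$ throughout. Set
$$k_1=k-\lceil\Lambda L^3\rceil,\qquad k_2=k-\lceil L^3\rceil,\qquad\bar b=b^\circ(\theta_{k_1}).$$
Then $k_1-k_0\ge L$. Sum (6.3) and use Lemma 6.1 together with $A^2\Lambda\le C$. For $k_1\le j\le k$ this gives
$$\theta_j-\theta_{k_1}=O_2\big(1+A\sqrt{k-k_1}+A^2(k-k_1)\big)=O_2(L^3).$$
Hence
$$\|b_j-\bar b\|_*=O_2(\lambda hL^3).\tag{7.2}$$

Let $\tilde b=\bar b\,\chi((\lambda h)^{10}\,\cdot)$, which is even and admissible. Define a second chain, marked by tildes, which agrees with the true chain before step $k_2$. From step $k_2$ on it uses $\tilde b_j=S_{\tilde\theta_j-\theta_{k_2}}\tilde b$. Thus $\|\tilde b_j-\bar b\|_*\le C(\lambda h)^{20}$ for $k_2\le j\le k$. By Lemma 6.2 and (7.2),
$$|\mathbb E\tilde I_k|\le Ce^{-c\Lambda L^2}+CA^{-1}L^4e^{-cL^2}\lambda h+C(\lambda h)^{10}\le C\lambda^3h.\tag{7.3}$$

Now work in the fixed frame $\theta_{k_2}$. If steps $k_2,\dots,k$ are good for both chains, then (6.2) and translation covariance give
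$$I_k=g(r_{k_2},b_{k_2}),\qquad\tilde I_k=g(r_{k_2},\tilde b).$$
All four quantities are bounded, so by (4.6) the complementary event contributes $O((\lambda h)^{10})$.

Apply Proposition 5.1 conditionally on $\mathcal G_{k_2}$, noting that $Q(\tilde b)=0$. Then average, using Lemma 6.1, (7.2) and Cauchy–Schwarz. The result is
$$\mathbb EI_k-\mathbb E\tilde I_k=\tau\,\mathbb EQ(b_{k_2})+O\big(L^CA^2\lambda h\big).$$
Here $L^CA^2\le C\lambda^{3/2}$. By Lemma 2.1 and (7.1),
$$Q(b_{k_2})=\lambda^2h\big(\alpha_2(aa')(h\theta_{k_0})+O(h^{4/5})\big).$$
Together with (7.3), this proves the claim. ∎

## 8. Proof of the theorem

Let $t_k=k\tau(\lambda h)^2$. Define $\xi^{\lambda,h}$ by $\xi^{\lambda,h}_{t_k}=h\theta_k$ and linear interpolation. Let $N=\lceil T/t_1\rceil\le Ce^{2\Lambda}$.

**Part (i).** Apply (4.5) with $p=4R$, Markov's inequality and a union bound. With probability at least $1-CNe^{-4R}\ge1-e^{-R}$, the quantities in (4.5), for both $Z_k$ and $Z_k^\sharp$, and also $\lambda|\zeta_k|$, are at most $C\lambda\sqrt R$ for all $k\le N$. We work on this event. If $c_*$ is small, all these steps are good.

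We have $X(0)=Y(0)=0$. By (6.2), the solution of (3.1) started at $m_{\theta_0}$ exists on all these steps, and
$$v(k\tau)=S_{-\theta_k}(m+r_k).$$
The mollified drivers converge and the solution map is continuous. Hence $u^\delta\to u=X+Y+v$.

By (6.1) with $w=0$, $\|r_k\|+|G_k|\le C\lambda\sqrt R$. By Lemma 3.1, $\|v(t)-m_{\theta_k}\|_{L^\infty}\le C\lambda\sqrt R$ throughout step $k$. This proves (i).

**Part (ii).** Sum (6.3). Since $\vartheta(m+r_k)$ is bounded and $\max_{k\le N}|U_k|=O_2(\lambda\sqrt\Lambda)=O_2(1)$,
$$h\theta_k=\xi_0+h\sum_{j<k}V_j+h\sum_{j<k}E_j+O_2(h).\tag{8.1}$$
Here and below, error bounds for partial sums refer to their maximum over $k\le N$.

*The terms $E_j$.* By Lemma 6.1, $E_j=O_2(\lambda^2)$. So, by (7.1), the indices $j\le M_2$ contribute $O_2(\sqrt h)$ to (8.1).

For the other indices we use the following fact. If $F_j$ is $\mathcal G_{j+2}$-measurable and $1\le J\le M_2$, then
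$$h\sum_{M_2<j<k}\big(F_j-\mathbb E[F_j\mid\mathcal G_{j-J}]\big)=O_2\Big(\lambda^{-1}\sqrt J\,\max_j\|F_j\|_{L^2(\Omega)}\Big).\tag{8.2}$$
To see this, split the sum into residue classes modulo $J+2$ and apply Doob's inequality to each class.

Take $F_j=E_j$ and $J=M_1:=\min(M_2,\lceil1/\lambda\rceil)$. At a cost $O_2(\sqrt\lambda)$, this replaces $E_j$ by
$$E_j'=\mathbb E[E_j\mid\mathcal G_{j-M_1}]=\mathbb E[I_j\mid\mathcal G_{j-M_1}].$$

Suppose $M_1<M_2$. Then $h\le\exp(-c\lambda^{-1/4})$, and we claim that $|E'_j|\le C\lambda^{10}$. Put $\bar b=b^\circ(\theta_{j-M_1})$, so that $\|b_i-\bar b\|_*\le Ch$ for $j-M_1\le i\le j$. If $|\bar b|\ge\lambda^{10}$, the claim follows from Lemma 6.2. Otherwise it follows from Lemma 6.1 with $A=\lambda^{10}$. Now (8.2) with $F_j=E_j'$ and $J=M_2$ has error $O_2(\lambda^5)$.

In all cases, therefore, we may replace $E_j$ by $\mathbb E[I_j\mid\mathcal G_{j-M_2}]$. Proposition 7.1 and (7.1) then give
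$$h\sum_{j<k}E_j=\sum_{j<k}\alpha_2(aa')(h\theta_j)\,(t_{j+1}-t_j)+O_2(\sqrt\lambda+\sqrt h).$$

*The terms $V_j$.* Define $\mathsf B$ by $d\mathsf B=\langle\varphi_0(\cdot-\theta_j),dW\rangle$ on step $j$, and put $B_t=\lambda h\,\mathsf B_{t(\lambda h)^{-2}}$. By Lévy's characterisation, $B$ is a standard Brownian motion.

Replacing $b^\circ$ by the constant $b^\circ(\theta_j)$ in $V_j$ changes $V_j$ by a martingale difference, which is $O_2(\lambda h)$ by (2.2). Hence
$$h\sum_{j<k}V_j=\sum_{j<k}\alpha_1a(h\theta_j)(B_{t_{j+1}}-B_{t_j})+O_2(h).$$

*Conclusion.* On $[t_j,t_{j+1}]$ we have $|\xi^{\lambda,h}_t-h\theta_j|\le h$. The largest oscillation of $B$ over these intervals is $O_2(\lambda h\sqrt\Lambda)=O_2(h)$. So (8.1) becomes
$$\xi^{\lambda,h}_t=\xi_0+\int_0^t\alpha_1a(\xi^{\lambda,h}_{t'})\,dB_{t'}+\int_0^t\alpha_2(aa')(\xi^{\lambda,h}_{t'})\,dt'+\mathrm{Err}_t,$$
with $\sup_{t\le T}|\mathrm{Err}_t|=O_2(\sqrt\lambda+\sqrt h)$, where in both integrands $\xi^{\lambda,h}$ is evaluated at the last grid time $t_j\le t'$, so that they are adapted.

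The functions $a$ and $aa'$ are Lipschitz. Subtracting the equation for $\xi$ and applying Doob's and Gronwall's inequalities proves (ii). ∎
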